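# Optimal Correlated Equilibria for Every Payoff Structure: A Dichotomy, Tight Hardness, and an Optimal Semidefinite Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimizing over the normal-form coarse correlated equilibria (NFCCE), extensive-form coarse correlated equilibria (EFCCE), or extensive-form correlated equilibria (EFCE) of an extensive-form game is NP-hard. The known tractable cases restrict what the players observe. We leave the information structure arbitrary and fix only the payoff structure, given as a finite set of multi-stage base games. For every such set, each of the three notions, and every incentive tolerance $\delta>0$, we prove two results.

The first is a dichotomy. Either a natural linear relaxation gives the exact optimal value for all information structures, or that value is NP-hard to approximate within some constant. The second determines the best approximation achievable in polynomial time. We round a semidefinite relaxation to a $\delta$-equilibrium, losing only its worst-case integrality gap plus an arbitrarily small constant, and we show that doing better is NP-hard. Both results also hold, with no tolerance, for a team facing an adversary. The hardness statements rest on the Unique Games Conjecture, for which a proof was recently announced.

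## 1 Introduction

In a correlated equilibrium, a mediator draws a strategy profile and privately recommends actions, which the players are free to ignore [1]. In extensive-form games, the moment at which a player may stop listening distinguishes NFCCE [16], EFCCE [8], and EFCE [22]. Some equilibrium of each kind can be found in polynomial time [11, 13]. A mediator, however, usually wants the equilibrium that maximizes an objective such as social welfare. That problem is NP-complete [7, 22] and in general hard to approximate [6].

Progress has come from restricting information. Von Stengel and Forges [22] gave a linear program that is exact for two-player games without chance. Farina and Sandholm [9] showed that it remains exact in triangle-free games. Zhang, Farina, Celli, and Sandholm [23] gave algorithms that are exponential only in the *information complexity* $k$, which measures the amount of private information in a public state. None of these results uses the payoffs, and exploiting payoff structure is one of the open directions in [23].

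We address that direction by fixing the rules and payoffs and allowing any amount of private information. For example, one may fix the betting tree of a poker game and allow any deck, with any correlation between hands. Which payoff structures are tractable, and how well can the others be approximated?

Without incentive constraints, these are questions about constraint satisfaction problems (CSPs), where the answers are known. Thapper and Živný [21] proved that each finite-valued CSP is either solved by its basic linear program or NP-hard. Raghavendra [19] proved that a semidefinite program gives the optimal approximation, assuming the Unique Games Conjecture (UGC).

These theorems do not transfer directly. Dualizing the incentive constraints produces a CSP, but its payoffs depend on multipliers that are determined by the whole game. That CSP can be hard when the equilibrium problem is easy, as when the objective is constant. A hardness reduction must also keep every player obedient and preserve perfect recall.

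**Contributions and paper structure.** Fix any finite *library* of base games (Section 2), any of the three notions, and any $\delta>0$. A $\delta$-equilibrium is one in which no player can gain more than $\delta$ by deviating.

- *Conceptual contribution.* We define a linear and a semidefinite relaxation that cover all three notions and any number of players (Section 3). We then show that any relaxed solution can be turned into a hard family of games with the same payoffs (Theorem 4.2). The main difficulty is that the usual reductions would reveal the recommendations to the players in advance. We hide the recommendations among many irrelevant signals.

- *Complexity-theoretic contribution.* We prove a dichotomy (Theorem 5.1). If the linear relaxation overestimates the optimum in even one game, then approximating the optimum within some constant is NP-hard for that library. For two players and chance-free base games, this says that the von Stengel–Forges program already computes the optimal value in every tractable case.

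- *Algorithmic contribution.* We give a polynomial-time algorithm that outputs a $\delta$-equilibrium with the best possible worst-case guarantee for every library (Theorem 6.1). In the tractable case it is an approximation scheme.

Section 7 extends both theorems to adversarial team games. Table 1 compares them with earlier work.

| Work | What is restricted | Result |
|---|---|---|
| [9, 22] | information (two players, triangle-free) | polynomial time |
| [23] | information (complexity $k$, branching $b$, depth $d$) | time $O^*((bd)^k)$ for EFCE |
| [19, 21] | payoffs, with no incentive constraints | dichotomy, optimal approximation |
| This paper | payoffs (any finite library), any $\delta>0$ | dichotomy, optimal approximation |

*Table 1: Results on optimal correlation.*

Several of our tools come from the CSP literature. The reduction follows the dictatorship-test method of [14, 19]. The algorithm adapts the variable folding of Raghavendra and Steurer [20] and uses the Lagrangian view of optimal equilibria from [24]. The idea that iterating an operation destroys correlations appears in Brown-Cohen and Raghavendra [3]. We use a Gaussian version of it in place of the algebraic theory of [21].

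Throughout, "NP-hard" means NP-hard assuming UGC. A proof of UGC was announced in [18]. The algorithms are unconditional.

## 2 Preliminaries

### 2.1 Extensive-Form Games

Games have $n$ players with perfect recall. Each leaf $z$ has rational utilities $u_i(z)\in[0,1]$, a rational objective value $g(z)\in[0,1]$, and a chance reach probability $p(z)$.

A *sequence* of a player is either empty ($\varnothing$) or a pair $Ia$ of an infoset and an action. We write $\Sigma$ for the set of all sequences, $\sigma(I)$ for the sequence preceding $I$, and $\sigma_i(z)$ for player $i$'s last sequence before $z$. A *sequence-form profile* is a vector $x\ge0$ with $x[\varnothing]=1$ and $\sum_a x[Ia]=x[\sigma(I)]$ for all $I$. It is *pure* if its entries are 0 or 1. A *correlated profile* is a distribution over pure profiles.

Let $P(I)$ be the set of sequences $I'a$ such that $I'$ is $I$ or an earlier infoset of the same player on the way to $I$. Put $P(Ia)=P(I)$, and let $P(\varnothing)$ be empty.

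Let $T_i(z)$ consist of $\sigma_i(z)$ and those sequences in $P(\sigma_i(z))$ that leave the path to $z$. A pure profile has $x[t]=1$ for exactly one $t\in T_i(z)$, which we call player $i$'s *trace* along $z$. The trace and the restriction of $x$ to $P(\sigma_i(z))$ determine each other. This gives a fact that we use often.

**Fact 2.1.** On pure profiles, every function of $x|_{P(\sigma)}$ is affine. In particular, the law of $x|_{P(\sigma)}$ under a random pure profile depends only on its mean.

A *plan* $\xi$ assigns to each leaf $z$ a distribution $\xi_z$ on $\prod_i T_i(z)$. A correlated profile induces the plan $\xi_z(t)=\mathbb E\prod_i x[t_i]$. We write $\Xi$ for the set of plans that arise in this way.

### 2.2 Correlated Equilibria

A *deviation* $\phi$ of player $i$ is a pure strategy for responding to the mediator, as in the mediator-augmented games of [23]. It consists of a *rule* at each infoset $I$ of that player. Let $I_1,\dots,I_r=I$ be her infosets on the way to $I$.

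- For NFCCE, she ignores the mediator from the start. The rule is the action to play.
- For EFCCE, the rule says whether she stops obeying at $I$, before seeing the recommendation. For each $l\le r$, it also gives the action to play if she stopped at $I_l$.
- For EFCE, the rule gives her response to each recommendation at $I$ if she has obeyed so far. For each $l<r$ and action $a$ at $I_l$, it also gives the action to play if the first recommendation she disobeyed was $a$ at $I_l$.

She receives no recommendations after she stops obeying. So whether she takes all of her actions on the path to $z$ depends only on the rules along that path and on the trace $t_i$ of the recommended profile. Call this indicator $D_\phi(z,t_i)$. The objective value of a plan and the gain from $\phi$ are

$$g(\xi)=\sum_z p(z)\,g(z)\,\xi_z(\sigma_1(z),\dots,\sigma_n(z)),$$

$$r_\phi(\xi)=\sum_z p(z)\,u_i(z)\sum_{t_i}\big(D_\phi(z,t_i)-\mathbf 1[t_i=\sigma_i(z)]\big)\,\xi_z(t_i,\sigma_{-i}(z)).$$

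**Definition 2.2.** A correlated profile with plan $\xi$ is a *$\delta$-equilibrium* if $r_\phi(\xi)\le\delta$ for all deviations $\phi$. We write $\mathrm{OPT}_\delta(\Gamma)$ for the largest objective value of a $\delta$-equilibrium of $\Gamma$.

The tolerance bounds a player's total gain over the whole game. Taking $\delta=0$ gives the usual exact notions.

### 2.3 Payoff Structures

We separate payoffs from information, as is common in information design [2].

**Definition 2.3.** A *library* $\mathcal L$ is a finite set of $n$-player games, called *base games*. A perfect-recall game $\Gamma$ is *over* $\mathcal L$ if:

1. its root is a chance node that selects a *world* $\omega$ with probability $p(\omega)>0$; and
2. each subtree $\Gamma_\omega$, with the infosets restricted to it, is a copy of a base game, including action labels, utilities, and objective.

The number of worlds is unbounded, and infosets may connect worlds in any way that respects perfect recall. In particular, the information complexity is unbounded.

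**Example 2.4.** Bayesian games with fixed actions and payoff states, and arbitrary types and priors, are the games over a library of simultaneous-move games. Poker with a fixed betting tree needs one base game for each showdown ranking.

More generally, bound the depth and the number of actions of the players, and restrict utilities and objective values to a finite set. Leave the branching of chance unbounded. Moving all chance moves to the root, at polynomial cost, turns every such game into a game over one library of chance-free base games.

From now on we fix $\mathcal L$, one of the three notions, and a rational $\delta>0$, and we usually drop the subscript $\delta$. Let $m$ bound the number of nodes of a base game. Constants in $O(\cdot)$ may depend on $\mathcal L$ and $\delta$.

## 3 Relaxing the Set of Correlation Plans

### 3.1 A Linear and a Semidefinite Relaxation

**Definition 3.1.** A *pseudo-profile* $\mu$ consists of a sequence-form profile $\bar x$ of $\Gamma$, called its *mean*, and a correlated profile $\mu_\omega$ of each $\Gamma_\omega$ whose mean agrees with $\bar x$.

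It is *semidefinite* if there is a positive semidefinite matrix $C$ such that
$$C[Ia,Jb]=\operatorname{Cov}_{\mu_\omega}(x[Ia],x[Jb])$$
whenever $I$ and $J$, possibly equal, meet a common root-to-leaf path of $\Gamma_\omega$.

A pseudo-profile induces a plan $\xi(\mu)$, one world at a time. Let $\mathrm{LP}(\Gamma)$ be the maximum objective value of a pseudo-profile whose gains are all at most $\delta$. Let $\mathrm{SDP}(\Gamma)$ be the same maximum over semidefinite pseudo-profiles. Every correlated profile gives a semidefinite pseudo-profile, so
$$\mathrm{OPT}(\Gamma)\le\mathrm{SDP}(\Gamma)\le\mathrm{LP}(\Gamma).$$

Each $\mu_\omega$ has constant size. A deviator faces a perfect-recall decision problem, so duality expresses the incentive constraints in polynomial size [23]. Thus $\mathrm{LP}(\Gamma)$ is computable exactly in polynomial time.

The semidefinite condition prescribes entries of the second-moment matrix of $(1,x)$, and these entries are linear in $\mu$. Independent uniform play makes that matrix positive definite modulo the sequence-form equations. Hence the second relaxation is a semidefinite program that can be solved to any fixed accuracy in polynomial time.

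### 3.2 Comparison to the von Stengel–Forges Polytope

Suppose there are two players and the base games have no chance nodes. The restriction of a point of the von Stengel–Forges polytope to $\Gamma_\omega$ comes from a correlated profile, because that polytope is exact in two-player games without chance [22]. So every such point gives a pseudo-profile.

The value of the von Stengel–Forges program with tolerance $\delta$ therefore lies between $\mathrm{OPT}$ and $\mathrm{LP}$. In Bayesian games, pseudo-profiles are a form of belief-invariant correlation [10].

### 3.3 Removing the Incentive Constraints

A *multiplier* $\lambda$ is either a deviation or the symbol $0$. Define
$$L_0=g,\qquad L_\phi=g-\frac{r_\phi-\delta}{\delta},\qquad \Psi(\xi)=\min_\lambda L_\lambda(\xi).$$
We also apply $L_\lambda$ and $\Psi$ to profiles and pseudo-profiles through their plans.

**Lemma 3.2.** $\mathrm{OPT}$, $\mathrm{SDP}$, and $\mathrm{LP}$ are the maxima of $\Psi$ over correlated profiles, semidefinite pseudo-profiles, and pseudo-profiles, respectively. An explicitly listed correlated profile with plan $\xi$ can be converted in polynomial time to a $\delta$-equilibrium of value at least $\Psi(\xi)$.

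*Proof.* If all gains are at most $\delta$, then $\Psi=g$. Otherwise, let the largest gain be $\delta+e$, so that $\Psi=g-e/\delta$. Mix in an exact EFCE with weight $e/(\delta+e)$. An exact EFCE is an equilibrium in all three notions and can be computed in polynomial time [11, 13]. All gains are now at most $\delta$, and the objective has dropped by at most $e/\delta$. ∎

The remaining proofs use only the following form of the functions $L_\lambda$:
$$L_\lambda(\xi)=\ell^0_\lambda+\sum_z p(z)\sum_t \ell_\lambda(z,t)\,\xi_z(t).\tag{1}$$
All coefficients are $O(1)$. The constant $\ell^0_\lambda$ depends only on who deviates, if anyone. The coefficient $\ell_\lambda(z,t)$ depends only on the base-game leaf of which $z$ is a copy, on $t$, on who deviates, and on her rules along the path to $z$.

It follows that $\Psi$ is $O(1)$-Lipschitz for the distance
$$\|\xi-\xi'\|=\sum_z p(z)\,\|\xi_z-\xi'_z\|_1,$$
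where $\sum_zp(z)\le m$. Likewise, changing the prior over worlds by $\varepsilon$ in $\ell_1$ changes every $L_\lambda$ by $O(\varepsilon)$.

We say that $\hat\Gamma$ *refines* $\Gamma$ if three conditions hold. Each world of $\hat\Gamma$ is a copy of a world of $\Gamma$. The copies of $\omega$ have total probability $p(\omega)$. Nodes that share an infoset in $\hat\Gamma$ are copies of nodes that share an infoset in $\Gamma$. A plan $\hat\xi$ of $\hat\Gamma$ then projects to a plan $\hat\xi^{\downarrow}$ of $\Gamma$ by averaging over copies.

**Lemma 3.3.** If $\hat\Gamma$ refines $\Gamma$, then $\Psi(\hat\xi)\le\Psi(\hat\xi^\downarrow)$.

*Proof.* Copying rules turns a multiplier $\lambda$ of $\Gamma$ into a multiplier $\hat\lambda$ of $\hat\Gamma$. By (1), $L_{\hat\lambda}(\hat\xi)=L_\lambda(\hat\xi^\downarrow)$. ∎

## 4 From Relaxed Solutions to Hard Games

This section shows that it is hard to distinguish the value of a relaxed solution from the value that players could obtain using Gaussian signals with the same covariances.

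### 4.1 Gaussian Strategies

Let $\boldsymbol\mu=(\mu^1,\dots,\mu^J)$ be a list of pseudo-profiles of $\Gamma$, and let $\xi(\boldsymbol\mu)$ be the average of their plans.

Given an integer $R$ and a world $\omega$, let $X=(X^{j,k})_{j\in\mathbb Z_R,\,k\in[J]}$ be an array of independent pure profiles with $X^{j,k}\sim\mu^k_\omega$. Let $G$ be an array of independent Gaussian vectors with the same means and covariances. Write $X_\sigma$ and $G_\sigma$ for these arrays with every entry restricted to $P(\sigma)$. By Fact 2.1, the laws of $X_\sigma$ and $G_\sigma$ are the same in all worlds that contain $\sigma$.

**Definition 4.1.** A *Gaussian strategy* for $\boldsymbol\mu$ is a family of measurable $[0,1]$-valued functions $f_\sigma(G_\sigma)$, one for each $\sigma\in\Sigma$, that satisfy the sequence-form equations identically.

It defines a pseudo-profile $\mu^f$. In world $\omega$, draw $G$, and let the players independently follow the mixed strategies $(f_\sigma(G_\sigma))_\sigma$. The resulting plan is
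$$\xi_z(t)=\mathbb E\prod_i f_{t_i}(G_{t_i}).$$

Let $\mathcal G(\boldsymbol\mu)$ be the convex hull of these plans over all $R$ and $f$. The *Gaussian value* $\mathrm{GV}(\boldsymbol\mu)$ is the supremum of $\Psi$ over $\mathcal G(\boldsymbol\mu)$.

**Theorem 4.2.** Fix a game $\Gamma$ over $\mathcal L$, a list $\boldsymbol\mu$, and $\eta>0$. For games $\hat\Gamma$ over $\mathcal L$, it is NP-hard to distinguish
$$\mathrm{OPT}(\hat\Gamma)\ge\Psi(\xi(\boldsymbol\mu))-\eta\qquad\text{from}\qquad\mathrm{OPT}(\hat\Gamma)\le\mathrm{GV}(\boldsymbol\mu)+\eta,$$
whenever the first bound exceeds the second.

The proof occupies the rest of this section. Here, constants may also depend on $\Gamma$ and $\boldsymbol\mu$.

### 4.2 Tools

**Theorem 4.3** (Khot, Kindler, Mossel, and O'Donnell [14]). Assume UGC. For every $\zeta>0$ there are arbitrarily large $R$ for which the following problem is NP-hard. The input is a distribution over triples $(v,w,b)$, where $v\ne w$ are variables and $b\in\mathbb Z_R$. An assignment $A$ satisfies a triple if $A(w)=A(v)+b$. One must distinguish instances in which some assignment satisfies weight at least $1-\zeta$ from instances in which none satisfies weight more than $\zeta$.

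For a function $f$ of independent coordinates, the *influence* of a coordinate is the expected variance of $f$ when that coordinate alone is resampled. The noise operator $N_\gamma$ averages $f$ over resampling each coordinate independently with probability $\gamma$.

We use three standard facts [17]. Influence is convex in $f$. If $f$ takes values in $[0,1]$, then the influences of $N_\gamma f$ sum to at most $1/\gamma$. In that case, the part of $N_\gamma f$ of degree above $D$ has $L^2$ norm at most $(1-\gamma)^D$.

**Theorem 4.4** (Invariance principle [15], in the Lipschitz form of [12]). For all $\alpha,\varepsilon,B>0$ and integers $D,q$, there is $\tau>0$ with the following property. Let $X$ be a finite array of independent, finitely supported random vectors whose atoms have probability at least $\alpha$. Let $G$ be an array of independent Gaussian vectors with the same means and covariances. Let $Q_1,\dots,Q_q$ be polynomials of degree at most $D$ that are affine in each vector, with variance at most 1 and all influences at most $\tau$. Then every $B$-Lipschitz function $F:\mathbb R^q\to\mathbb R$ satisfies
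$$|\mathbb EF(Q(X))-\mathbb EF(Q(G))|\le\varepsilon.$$

### 4.3 The Reduction

We choose small constants $\gamma$, $\tau$, and $\zeta$, in that order, and then a large $R$. Given an instance from Theorem 4.3, chance in $\hat\Gamma$ proceeds as follows.

1. Draw a world $\omega$ of $\Gamma$ and an array $X$ as above.
2. Independently for each player $i$ and entry $(j,k)$, with probability $\gamma$ replace player $i$'s strategy in $X^{j,k}$ by a fresh draw from its marginal law. Call the resulting array $Y$, and call player $i$'s part $Y_i$.
3. Draw a variable $v$ from the first marginal of the instance. Conditionally on $v$, draw $n$ independent triples $(v,w_i,b_i)$.

A copy of $\Gamma_\omega$ is then played. For an array $y$, define its shift by $(y^{+b})^{j,k}=y^{j-b,k}$. At a copy of her infoset $I$, player $i$ observes
$$\big(I,\ w_i,\ Y_i^{+b_i}|_{P(I)}\big).$$

This observation determines all of her earlier observations and actions, so $\hat\Gamma$ has perfect recall. It is a game over $\mathcal L$, it refines $\Gamma$, and it has polynomial size.

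The law of $(\omega,Y)$ is a fixed finite distribution. If it is irrational, we replace it by a nearby rational distribution with the same support. This changes $\mathrm{OPT}$ by an arbitrarily small amount.

### 4.4 Completeness

Let $\xi=\xi(\boldsymbol\mu)$, and let $\xi^\uparrow$ be the plan of $\hat\Gamma$ that uses $\xi_z$ at every copy of $z$. We first show that the new observations do not help a deviator against $\xi^\uparrow$:
$$\Psi(\xi^\uparrow)\ge\Psi(\xi).\tag{2}$$

Let $\hat\phi$ be a deviation of player $i$ in $\hat\Gamma$. Draw $w$ from the law of $w_i$. Independently draw an array $y$ of independent pure strategies of player $i$ in $\Gamma$, where $y^{j,k}$ has the mean prescribed by $\mu^k$. Let $\phi$ be the random deviation in $\Gamma$ whose rule at $I$ is the rule of $\hat\phi$ at $(I,w,y|_{P(I)})$.

By Fact 2.1 and shift invariance, the rules of $\phi$ along the path to $z$ have the same law as the rules of $\hat\phi$ along the path to a random copy of $z$. So (1) gives $L_{\hat\phi}(\xi^\uparrow)=\mathbb E\,L_\phi(\xi)\ge\Psi(\xi)$. Since also $L_0(\xi^\uparrow)=L_0(\xi)$, this proves (2).

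Now suppose that $A$ satisfies weight at least $1-\zeta$. The mediator privately draws $(r,k)$ uniformly from $\mathbb Z_R\times[J]$. At infoset $(I,w,y)$, it gives action $a$ the sequence-form value
$$y^{A(w)+r,\,k}[Ia].$$
For each $(r,k)$, this is a pure profile of $\hat\Gamma$.

With probability at least $1-n\zeta$, all $n$ sampled triples are satisfied. In that case the recommended profile in the current world is $Y^{A(v)+r,\,k}$, a uniformly random entry of $Y$. The empirical distribution of the entries of $Y$ has expected $\ell_1$ distance $O(\gamma+R^{-1/2})$ from $\frac1J\sum_k\mu^k_\omega$.

So the mediator's plan is within $O(\zeta+\gamma+R^{-1/2})$ of $\xi^\uparrow$. By (2) and Lemma 3.2, $\mathrm{OPT}(\hat\Gamma)\ge\Psi(\xi)-\eta$.

### 4.5 Soundness

Suppose that no assignment satisfies weight more than $\zeta$. We show that the projected plan of every pure profile of $\hat\Gamma$ is within $O(\gamma)$ of $\mathcal G(\boldsymbol\mu)$. By convexity, the same then holds for every correlated profile. Lemmas 3.2 and 3.3 then give $\mathrm{OPT}(\hat\Gamma)\le\mathrm{GV}(\boldsymbol\mu)+\eta$.

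A pure profile of $\hat\Gamma$ is a family of 0/1 functions $f^w_\sigma$ on the support of $X_\sigma$ that satisfy the sequence-form equations for each $w$. Define
$$h^v_\sigma(y)=\mathbb E_{(w,b)\mid v}\,f^w_\sigma(y^{+b}),\qquad Q^v_\sigma=N_\gamma h^v_\sigma.$$
Given $v$ and $X$, the triples and the noise are independent across players. So the projected plan is
$$\xi_z(t)=\mathbb E_v\,\mathbb E_X\prod_i Q^v_{t_i}(X_{t_i}).\tag{3}$$

Call $v$ *influential* if some $Q^v_\sigma$ has a coordinate $(j_v,k)$ with influence greater than $\tau$.

*Few variables are influential.* For each $w$, let $S_w$ be the set of $j$ such that some $N_\gamma f^w_\sigma$ has influence at least $\tau/2$ at some coordinate $(j,k)$. Then $|S_w|\le 2|\Sigma|/(\tau\gamma)$. If $v$ is influential, convexity of influence shows that $j_v+b\in S_w$ with probability at least $\tau/2$ over $(w,b)$ given $v$.

Let each variable $v$ independently toss a fair coin and take either the value $j_v$ or a uniform element of $S_v$. It takes an arbitrary value if the chosen option is undefined. The expected satisfied weight is at least
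$$\Pr[v\text{ is influential}]\cdot\frac{\tau^2\gamma}{16|\Sigma|}.$$
This is at most $\zeta$. So for small enough $\zeta$, the variable $v$ is influential with probability at most $\gamma$.

*Every other variable gives a Gaussian strategy.* We first define a map $\operatorname{Rnd}$ from real vectors $y\in\mathbb R^\Sigma$ to sequence-form profiles. Set $\operatorname{Rnd}_\varnothing=1$ and proceed down each player's infosets. At $I$, go through the actions in a fixed order. Give each action $a$ except the last the value $\max(y_{Ia},0)$, capped at what remains of $\operatorname{Rnd}_{\sigma(I)}$. Give the remainder to the last action. The map fixes sequence-form profiles, and $\operatorname{Rnd}_\sigma$ is an $O(1)$-Lipschitz function of $y|_{P(\sigma)}$.

Fix a variable $v$ that is not influential. By Fact 2.1, each $Q^v_\sigma$ can be written as a polynomial that is affine in each entry of $X_\sigma$. We can therefore evaluate it at $G_\sigma$. Then $f=\operatorname{Rnd}(Q^v(G))$ is a Gaussian strategy.

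Fix $z$ and $t$, and consider the $O(1)$-Lipschitz function $F(y)=\prod_i\operatorname{Rnd}_{t_i}(y)$. The vector $Q^v(X)$ is an average of sequence-form profiles of $\Gamma_\omega$, so
$$F(Q^v(X))=\prod_iQ^v_{t_i}(X_{t_i}).$$
On the Gaussian side, $\mathbb EF(Q^v(G))$ is the entry at $(z,t)$ of the plan of $\mu^f$.

Choose $D$ with $(1-\gamma)^D\le\gamma$, and truncate the polynomials at degree $D$. Polynomials that are affine in each entry have the same $L^2$ norm under $X$ and $G$. So truncation changes both expectations by $O(\gamma)$. For small enough $\tau$, Theorem 4.4 shows that the truncated expectations differ by at most $\gamma$. This choice of $\tau$ does not depend on $R$.

Thus, for all $v$ outside a set of probability $\gamma$, the term for $v$ in (3) is within $O(\gamma)$ of a plan in $\mathcal G(\boldsymbol\mu)$. This proves Theorem 4.2. ∎

## 5 A Dichotomy for Payoff Structures

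**Theorem 5.1.** For every library $\mathcal L$, each of the three notions, and every rational $\delta>0$, one of the following holds.

1. $\mathrm{LP}(\Gamma)=\mathrm{OPT}(\Gamma)$ for every game $\Gamma$ over $\mathcal L$. The optimal value is then computable exactly in polynomial time.
2. There are constants $c>c'$ such that, for games over $\mathcal L$, it is NP-hard to distinguish $\mathrm{OPT}\ge c$ from $\mathrm{OPT}\le c'$.

The idea is as follows. If Theorem 4.2 never gives hardness, then any relaxed solution can be replaced by Gaussian strategies at no loss. These are again relaxed solutions, and we show that they are strictly less correlated. Repeating the replacement leads to a mixture of independent strategies, which a real mediator can implement.

### 5.1 Gaussian Strategies Lose Correlation

The *maximal correlation* of two random variables is the supremum of $\mathbb E[AB]$, where $A$ is a function of the first, $B$ is a function of the second, and both have mean 0 and variance 1. It is 0 if either variable is constant.

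For a pseudo-profile $\mu$, let $\operatorname{corr}(\mu)$ be the largest maximal correlation between the traces of two different players along the same leaf.

**Lemma 5.2.** Let $\kappa=1/(8m^2)$ and $\Phi(\rho)=(1-\kappa)\rho+\kappa\rho^2$. Suppose that every member of $\boldsymbol\mu$ has $\operatorname{corr}\le\rho\le1$, and let $f$ be a Gaussian strategy for $\boldsymbol\mu$. Then:

(a) $\operatorname{corr}(\mu^f)\le\Phi(\rho)$;

(b) if $\rho\le 1/(2n)$, then $\xi(\mu^f)$ is within $O(\rho)$ of $\Xi$.

*Proof.* Fix a leaf $z$, and put $S_i=G_{\sigma_i(z)}$. A linear function of $x|_{P(\sigma_i(z))}$ is a function of player $i$'s trace. So, within one entry of the array, linear functions of $S_i$ and $S_{i'}$ have correlation at most $\rho$ in absolute value when $i\ne i'$. The entries are independent, so by Cauchy–Schwarz the same bound holds for all linear functions of $S_i$ and $S_{i'}$.

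(a) Let $A$ and $B$ be functions of the traces of $i$ and $i'$ under $\mu^f$, with mean 0 and variance 1. Given $G$, the two traces are independent, and their laws depend only on $S_i$ and $S_{i'}$, respectively. Hence $\mathbb E[AB]=\mathbb E[\bar A\bar B]$, where $\bar A=\mathbb E[A\mid S_i]$ and $\bar B=\mathbb E[B\mid S_{i'}]$.

Let $\bar A_d$ and $\bar B_d$ be the Hermite components of degree $d$. Choose standard Gaussian coordinates for $S_i$ and $S_{i'}$ in which their cross-covariance is diagonal. Its entries are at most $\rho$ in absolute value, so the Hermite expansion gives
$$\mathbb E[\bar A\bar B]\le\sum_{d\ge1}\rho^d\,\|\bar A_d\|_2\|\bar B_d\|_2\le\sum_{d\ge1}\rho^d\,W_d,$$
where $W_d=(\|\bar A_d\|_2^2+\|\bar B_d\|_2^2)/2$ and $\sum_dW_d\le1$.

We claim that $W_1\le1-\kappa$. If $\bar A_1\ne0$, write $\bar A_1=\beta Z$, where $Z$ is a standard normal linear function of $S_i$. Then $\mathbb E[AZ]=\beta$, so $\mathbb E(Z-\beta A)^2=1-\beta^2$.

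The variable $\beta A$ takes at most $m$ values. The probability that $Z$ is within $1/(2m)$ of one of them is at most $1/\sqrt{2\pi}<1/2$. Hence $1-\beta^2\ge 1/(8m^2)=\kappa$. The same argument applies to $B$, which proves the claim. Therefore
$$\mathbb E[AB]\le\rho W_1+\rho^2(1-W_1)\le\Phi(\rho).$$

(b) Let $Z_i$ be a linear function of $S_i$ with variance 1. Let $Z=\sum_{i'>i}Z_{i'}$, where $Z_{i'}$ is linear in $S_{i'}$, and put $V=\sum_{i'>i}\operatorname{Var}Z_{i'}$. Then
$$|\operatorname{Cov}(Z_i,Z)|\le\rho\sqrt{nV},\qquad\operatorname{Var}Z\ge(1-n\rho)V\ge V/2.$$
So linear functions of $S_i$ and of $(S_{i'})_{i'>i}$ have correlation at most $\rho\sqrt{2n}$. By the Hermite expansion, so do all square-integrable functions of them.

Separating one player at a time gives
$$\Big|\,\mathbb E\prod_if_{t_i}-\prod_i\mathbb Ef_{t_i}\Big|=O(\rho).$$
The second product is the plan of the independent mixed strategies $(\mathbb Ef_\sigma)_\sigma$, and this plan lies in $\Xi$. ∎

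### 5.2 Proof of Theorem 5.1

Suppose that case 2 fails, and let $\Gamma$ be a game over $\mathcal L$. By Theorem 4.2, every list of pseudo-profiles of $\Gamma$ satisfies
$$\Psi(\xi(\boldsymbol\mu))\le\mathrm{GV}(\boldsymbol\mu).\tag{4}$$

Let $U(\rho)$ be the supremum of $\Psi(\xi(\boldsymbol\mu))$ over lists whose members all have $\operatorname{corr}\le\rho$. Lists may repeat members, so their averages approximate every convex combination. Hence (4) and Lemma 5.2(a) give
$$U(\rho)\le U(\Phi(\rho)).$$
For $\rho\le1/(2n)$, (4) and Lemma 5.2(b) give
$$U(\rho)\le\mathrm{OPT}(\Gamma)+O(\rho).$$
The iterates of $\Phi$ tend to 0 from every $\rho<1$. So $U(\rho)\le\mathrm{OPT}(\Gamma)$ for all $\rho<1$.

Now let $\mu$ be a pseudo-profile with $\Psi(\mu)=\mathrm{LP}(\Gamma)$. Mix $\mu$, with weight $\rho$, with independent play according to its mean. By Fact 2.1, this preserves the law of each trace and multiplies all covariances between players by $\rho$. The mixture therefore has $\operatorname{corr}\le\rho$, and
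$$\mathrm{LP}(\Gamma)-O(1-\rho)\le U(\rho)\le\mathrm{OPT}(\Gamma).$$
Letting $\rho\to1$ gives case 1. ∎

### 5.3 Discussion: Exact Equilibria

The dichotomy has the following consequence for $\delta=0$.

**Corollary 5.3.** For every library and each notion, either $\mathrm{LP}_0=\mathrm{OPT}_0$ on all games over the library, or case 2 of Theorem 5.1 holds for every sufficiently small rational $\delta>0$.

*Proof.* Suppose that $\mathrm{LP}_0(\Gamma)>\mathrm{OPT}_0(\Gamma)$. By compactness, $\mathrm{OPT}_\delta(\Gamma)\to\mathrm{OPT}_0(\Gamma)$ as $\delta\to0$. Since $\mathrm{LP}_\delta\ge\mathrm{LP}_0$, case 1 fails for all small $\delta$. ∎

Theorem 5.1 itself is false at $\delta=0$ unless P = NP, as the next example shows.

**Example 5.4.** Two players simultaneously choose from $\{0,1,\bot\}$. There is one base game for each parity $b\in\{0,1\}$. The play *succeeds* if both players choose bits and their sum is $b$ modulo 2. The objective is 1 on success and 0 otherwise. A player earns 1 if the play succeeds or she chose $\bot$, and earns 0 otherwise.

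Each player can guarantee 1. So in an exact equilibrium, every world ends in success or in $(\bot,\bot)$. View the worlds as edges between infosets. Then $\mathrm{OPT}_0$ is the total probability of the connected components whose parity equations are solvable, which is easy to compute. However, $\mathrm{LP}_0=1$ in every such game.

Replacing parity by other relations encodes any bipartite binary CSP in the same way. A classification at $\delta=0$ would therefore have to incorporate the CSP dichotomy of Bulatov [4] and Zhuk [25] for these problems.

## 6 An Optimal Approximation Algorithm

Define the gap curve and the worst-case gap of the semidefinite relaxation by
$$s(c)=\inf\{\mathrm{OPT}(\Gamma):\mathrm{SDP}(\Gamma)\ge c\},\qquad\mathrm{gap}=\sup_\Gamma\big(\mathrm{SDP}(\Gamma)-\mathrm{OPT}(\Gamma)\big),$$
where $\Gamma$ ranges over games over $\mathcal L$.

**Theorem 6.1.** Fix $\eta>0$.

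(a) There is a randomized polynomial-time algorithm that, given $\Gamma$ over $\mathcal L$, outputs an explicit $\delta$-equilibrium whose value is, with high probability, at least $s(\mathrm{SDP}(\Gamma)-\eta)-\eta$.

(b) If $c-\eta>s(c)+\eta$, then it is NP-hard to distinguish $\mathrm{OPT}\ge c-\eta$ from $\mathrm{OPT}\le s(c)+\eta$ for games over $\mathcal L$.

In particular, a $\delta$-equilibrium within $\mathrm{gap}+\eta$ of optimal can be found in polynomial time. For $\eta\le\mathrm{gap}$, finding one within $\mathrm{gap}-\eta$ of optimal is NP-hard.

### 6.1 The Lower Bound

Choose $\Gamma$ with $\mathrm{SDP}(\Gamma)\ge c$ and $\mathrm{OPT}(\Gamma)\le s(c)+\eta/2$. Let $\mu$ be a semidefinite pseudo-profile with $\Psi(\mu)\ge c$, mean $\bar x$, and matrix $C$.

A real mediator can implement any Gaussian strategy $f$ for the list $(\mu)$. It draws $R$ independent Gaussian vectors with mean $\bar x$ and covariance $C$, applies $f$, and samples each player's strategy independently. Along each root-to-leaf path, these vectors have the law used in Definition 4.1.

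Hence $\mathcal G((\mu))\subseteq\Xi$, and so $\mathrm{GV}((\mu))\le\mathrm{OPT}(\Gamma)$. Theorem 4.2, applied with $\eta/2$, gives (b). ∎

### 6.2 Rounding Against a Fixed Mixture of Deviations

Variable folding [20] merges variables whose vectors are close and solves the resulting small instance exactly. This does not suffice here. Merging infosets removes deviations, so an equilibrium of the small game need not be an equilibrium of the original game. We therefore fold against one distribution of multipliers at a time, and we merge only infosets that this distribution treats alike.

**Lemma 6.2.** For every $\eta>0$ there is a randomized polynomial-time algorithm with the following guarantee. Given a semidefinite pseudo-profile $\mu$ and a samplable distribution over multipliers, it returns a pure profile $x$ that, with probability at least $1/2$, satisfies
$$\mathbb E_\lambda L_\lambda(x)\ge s(\Psi(\mu)-\eta)-\eta.$$

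*Proof.* Let $\varepsilon$ be a small constant multiple of $\eta$.

*Step 1: Discretize the mean.* Let $\bar\pi$ be a behavioral profile with sequence form $\bar x$, and let $K=\lceil m^2/\varepsilon\rceil$. Choose a behavioral profile $\pi\ge(1-\varepsilon/m)\bar\pi$ whose probabilities are positive multiples of $1/K$. Its sequence form satisfies $x^\pi\ge(1-\varepsilon)\bar x$. So $y=(x^\pi-(1-\varepsilon)\bar x)/\varepsilon$ is a sequence-form profile.

Mix independent play of $y$ into $\mu$ with weight $\varepsilon$. The result is semidefinite and has mean $x^\pi$, and $\Psi$ changes by $O(\varepsilon)$. We keep the name $\mu$.

*Step 2: Choose orthonormal coordinates.* For each infoset $I$, choose an orthonormal basis $(\chi_{I,l})_l$ of the mean-zero functions of an action drawn from $\pi_I$. Make the choice depend only on the action set and $\pi_I$. For an index $\alpha=(I,l)$, define
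$$e_\alpha(x)=x^\pi[\sigma(I)]^{-1/2}\sum_a\chi_{I,l}(a)\,x[Ia].$$
These functions are bounded by a constant $B$ depending on $K$ and $m$.

Let $\pi_\omega$ denote independent play of $\pi$ in $\Gamma_\omega$. Under $\pi_\omega$, the constant 1 and the functions $e_\alpha$ in that world are orthonormal. To see orthogonality for two different infosets, choose one that is not an earlier infoset of the same player on the way to the other, and average over its action. The players are independent under $\pi_\omega$. So the system stays orthonormal when we add the products $e_\alpha e_\beta$ over unordered pairs belonging to different players.

Call two indices *linked in $\omega$* if their infosets meet a common path of $\Gamma_\omega$. We have
$$x[Ia]-\pi_I(a)\,x[\sigma(I)]\in\operatorname{span}_l\,e_{I,l}.$$
By induction, the centered coordinates in $P(I)$ span the same space as the functions $e_\alpha$ at $I$ and that player's earlier infosets. The change of coordinates does not depend on the world. This gives the following criterion.

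> A family $(\mu_\omega)$ is a semidefinite pseudo-profile with mean $x^\pi$ if and only if $\mathbb E_{\mu_\omega}e_\alpha=0$ for all $\alpha$ in $\omega$, and there are vectors $\mathbf w_\alpha$ with $\langle\mathbf w_\alpha,\mathbf w_\beta\rangle=\mathbb E_{\mu_\omega}e_\alpha e_\beta$ for all $\alpha,\beta$ linked in $\omega$.

Compute such vectors for $\mu$. By Fact 2.1, the vectors of one player along one path are orthonormal.

*Step 3: Sample multipliers.* Draw $H=O(\varepsilon^{-2})$ independent multipliers $\lambda_1,\dots,\lambda_H$, and put $\bar L=\frac1H\sum_hL_{\lambda_h}$. Each coefficient in (1) has expected sampling error $O(H^{-1/2})$. Summing these errors with weights $p(z)$ and applying Markov's inequality shows that, with probability at least $0.9$,
$$|\bar L(\xi)-\mathbb E_\lambda L_\lambda(\xi)|\le\varepsilon\quad\text{for all plans }\xi.$$

*Step 4: Fold the game.* Let $\theta$ be a small constant multiple of $\varepsilon/B^2$, and let $D=\lceil2/(\varepsilon\theta^2)\rceil$. Map the vectors to $\mathbb R^D$ using a matrix with independent $\mathcal N(0,1/D)$ entries. Round each coordinate to a multiple of $\theta/\sqrt D$. Also give each infoset an independent uniform color from a set of $\lceil1/\varepsilon\rceil$ colors.

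Call a world *good* if its infosets have distinct colors and every inner product of vectors linked in it has changed by at most $10\theta$. Before rounding, each inner product is preserved in expectation and has variance at most $2/D$. So by Chebyshev's inequality, a given world fails to be good with probability $O(\varepsilon)$. With probability at least $0.9$, such worlds have total mass $O(\varepsilon)$. Delete them and renormalize to obtain $\Gamma^\circ$.

Label the infosets of $\Gamma^\circ$ from the top down. The label of $I$ records:

- its player, action set, color, and the distribution $\pi_I$;
- its rounded vectors;
- the rules of $\lambda_1,\dots,\lambda_H$ at $I$, where they are defined;
- the label of the player's previous infoset and the action she took there.

The number of labels is bounded independently of $\Gamma$. Merge infosets with equal labels to obtain $\Gamma'$. The last part of the label guarantees perfect recall. The colors prevent merging within a world, so $\Gamma'$ is a game over $\mathcal L$. The game $\Gamma^\circ$ refines $\Gamma'$. The profile $\pi$, the functions $e_\alpha$, and the sampled multipliers are all well defined on $\Gamma'$.

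*Step 5: Repair the semidefinite solution.* This step is needed only for the analysis. Proceed down the infosets of $\Gamma'$. At each one, apply Gram–Schmidt to its rounded vectors, against the vectors already chosen at that player's earlier infosets. Each such computation involves at most $m$ vectors whose Gram matrix is within $O(\theta)$ of the identity. So each vector moves by $O(\theta)$. Call the new vectors $\mathbf w'_\alpha$.

For indices $\alpha,\beta$ of different players that are linked in $\omega$, put
$$\Delta^\omega_{\alpha\beta}=\langle\mathbf w'_\alpha,\mathbf w'_\beta\rangle-\mathbb E_{\mu_\omega}e_\alpha e_\beta=O(\theta).$$
Summing over unordered pairs of this kind, define
$$\mu'_\omega(x)=(1-\varepsilon)\mu_\omega(x)+\pi_\omega(x)\Big(\varepsilon+(1-\varepsilon)\sum_{\{\alpha,\beta\}}\Delta^\omega_{\alpha\beta}\,e_\alpha(x)e_\beta(x)\Big).$$

By the choice of $\theta$, the expression in parentheses lies in $[0,2\varepsilon]$. By orthonormality, $\mu'_\omega$ is a probability distribution under which every $e_\alpha$ has mean 0. For linked indices of different players, orthonormality also gives
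$$\mathbb E_{\mu'_\omega}e_\alpha e_\beta=(1-\varepsilon)\langle\mathbf w'_\alpha,\mathbf w'_\beta\rangle.$$
For linked indices of the same player, this expectation is $\mathbf 1[\alpha=\beta]$ by Fact 2.1.

Take new orthonormal vectors $\mathbf u_\alpha$. The vectors $\sqrt{1-\varepsilon}\,\mathbf w'_\alpha\oplus\sqrt\varepsilon\,\mathbf u_\alpha$ then satisfy the criterion of Step 2. Hence $\mu'$ is a semidefinite pseudo-profile of $\Gamma'$. Each $\mu'_\omega$ is within $O(\varepsilon)$ of $\mu_\omega$, so Lemmas 3.2 and 3.3 give
$$\mathrm{SDP}(\Gamma')\ge\Psi_{\Gamma'}(\mu')\ge\Psi_{\Gamma^\circ}(\mu')\ge\Psi_\Gamma(\mu)-O(\varepsilon).$$
For small enough $\varepsilon$, the input pseudo-profile $\mu$ therefore satisfies $\mathrm{OPT}(\Gamma')\ge s(\Psi(\mu)-\eta)$.

*Step 6: Solve the folded game.* The function $\bar L$ is affine and is at least $\Psi_{\Gamma'}$. So some pure profile of $\Gamma'$ has $\bar L\ge\mathrm{OPT}(\Gamma')$. There are only constantly many pure profiles, and we find the best by enumeration.

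Copy that profile to $\Gamma^\circ$ and extend it arbitrarily to $\Gamma$. Restoring the deleted worlds and replacing $\bar L$ by $\mathbb E_\lambda L_\lambda$ costs $O(\varepsilon)\le\eta$. ∎

### 6.3 Generating the Support

The algorithm calls Lemma 6.2 repeatedly, much as column generation calls a pricing oracle. A distribution over multipliers is a mixed strategy in a perfect-recall decision problem: first choose who deviates, if anyone, and then choose how. Let $\mathcal Y$ be the sequence-form polytope of this problem, which has polynomial size. The payoff $L(y,x)=\mathbb E_{\lambda\sim y}L_\lambda(x)$ is linear in $y$ and can be evaluated in polynomial time.

**Algorithm 1** (with $\eta'=\eta/2$).

1. Compute a semidefinite pseudo-profile $\mu$ with $\Psi(\mu)\ge\mathrm{SDP}(\Gamma)-\eta'$.
2. For $t=1,\dots,T$:
   - obtain $y^t\in\mathcal Y$ from online gradient descent on the losses $L(\cdot,x^1),\dots,L(\cdot,x^{t-1})$;
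   - run Lemma 6.2 on $(\mu,y^t)$ with accuracy $\eta'$, repeating $O(\log T)$ times, and let $x^t$ be the best output.
3. Apply Lemma 3.2 to the uniform distribution on $x^1,\dots,x^T$, and return the result.

*Proof of Theorem 6.1(a).* For some $T$ polynomial in $|\Gamma|$ and $1/\eta$, online gradient descent has average regret at most $\eta'$ [26]. With high probability, every round satisfies
$$L(y^t,x^t)\ge s(\mathrm{SDP}(\Gamma)-\eta)-\eta'.$$
Let $\xi$ be the plan of the uniform distribution on the $x^t$. Then
$$\Psi(\xi)=\min_{y\in\mathcal Y}\frac1T\sum_tL(y,x^t)\ge\frac1T\sum_tL(y^t,x^t)-\eta'\ge s(\mathrm{SDP}(\Gamma)-\eta)-\eta.$$
Lemma 3.2 turns this into a $\delta$-equilibrium of at least that value. ∎

## 7 Adversarial Team Games

Suppose that players $1,\dots,n-1$ form a team with utility $g$, and player $n$ is an adversary. The team-maxmin value with correlation (TMECor) [5] is
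$$\max_{\xi\in\Xi}\ \min_y\ \sum_zp(z)\,g(z)\,y[\sigma_n(z)]\sum_{t_n}\xi_z(\sigma_{-n}(z),t_n),$$
where $y$ ranges over the adversary's pure strategies.

These strategies are the NFCCE deviations of player $n$, and each inner sum has the form (1). Take their minimum as $\Psi$, and define $\mathrm{OPT}$, $\mathrm{SDP}$, and $\mathrm{LP}$ as its maxima over the three sets in Lemma 3.2. The proofs in Sections 4–6 then apply unchanged, and the final conversion in Algorithm 1 is unnecessary.

**Corollary 7.1.** For every library, either the linear relaxation gives the exact TMECor value of all games over it, or that value is NP-hard to approximate within some constant. The guarantee and the matching lower bound of Theorem 6.1 hold for correlated team strategies.

## 8 Conclusions and Future Research

For every finite payoff structure and every positive tolerance, one linear program computes the optimal equilibrium value whenever that value is tractable. One semidefinite program gives the best polynomial-time approximation in all cases. Several questions remain.

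1. **Exact equilibria.** We do not classify the case $\delta=0$. Example 5.4 shows that the answer must have a different form.
2. **Exact search.** In the tractable case we compute the value exactly, but we find an equilibrium only within an arbitrary constant of that value. Can an exactly optimal one be found in polynomial time?
3. **Recognizing the tractable case.** Is it decidable which case of Theorem 5.1 a given library falls into?
4. **Practical rounding.** The constants in Algorithm 1 are far too large for direct use. Gaussian rounding of the semidefinite relaxation may still be a useful pricing heuristic in the column generation of [23].

## References

[1] R. Aumann. Subjectivity and correlation in randomized strategies. *Journal of Mathematical Economics*, 1974.

[2] D. Bergemann and S. Morris. Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics*, 2016.

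[3] J. Brown-Cohen and P. Raghavendra. Combinatorial optimization algorithms via polymorphisms. arXiv:1501.01598, 2015.

[4] A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS*, 2017.

[5] A. Celli and N. Gatti. Computational results for extensive-form adversarial team games. *AAAI*, 2018.

[6] A. Celli, A. Marchesi, T. Bianchi, and N. Gatti. Learning to correlate in multi-player general-sum sequential games. *NeurIPS*, 2019.

[7] V. Cheval, F. Horn, S. Paul, and M. Shirmohammadi. On the complexity of the optimal correlated equilibria in extensive-form games. arXiv:2507.11509, 2025.

[8] G. Farina, T. Bianchi, and T. Sandholm. Coarse correlation in extensive-form games. *AAAI*, 2020.

[9] G. Farina and T. Sandholm. Polynomial-time computation of optimal correlated equilibria in two-player extensive-form games with public chance moves and beyond. *NeurIPS*, 2020.

[10] F. Forges. Correlated equilibrium in games with incomplete information revisited. *Theory and Decision*, 2006.

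[11] W. Huang and B. von Stengel. Computing an extensive-form correlated equilibrium in polynomial time. *WINE*, 2008.

[12] M. Isaksson and E. Mossel. Maximally stable Gaussian partitions with discrete applications. *Israel Journal of Mathematics*, 2012. arXiv:0903.3362.

[13] A. X. Jiang and K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. *Games and Economic Behavior*, 2015.

[14] S. Khot, G. Kindler, E. Mossel, and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM Journal on Computing*, 2007.

[15] E. Mossel, R. O'Donnell, and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Annals of Mathematics*, 2010.

[16] H. Moulin and J.-P. Vial. Strategically zero-sum games. *International Journal of Game Theory*, 1978.

[17] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

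[18] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026.

[19] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? *STOC*, 2008.

[20] P. Raghavendra and D. Steurer. How to round any CSP. *FOCS*, 2009.

[21] J. Thapper and S. Živný. The complexity of finite-valued CSPs. *Journal of the ACM*, 2016.

[22] B. von Stengel and F. Forges. Extensive-form correlated equilibrium: definition and computational complexity. *Mathematics of Operations Research*, 2008.

[23] B. H. Zhang, G. Farina, A. Celli, and T. Sandholm. Optimal correlated equilibria in general-sum extensive-form games: fixed-parameter algorithms, hardness, and two-sided column-generation. arXiv:2203.07181, 2022.

[24] B. H. Zhang et al. Computing optimal equilibria and mechanisms via learning in zero-sum extensive-form games. *NeurIPS*, 2023.

[25] D. Zhuk. A proof of the CSP dichotomy conjecture. *Journal of the ACM*, 2020.

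[26] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.
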